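\documentclass[10pt]{article}

\usepackage{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Generalized Blaschke--Santal\'o-type inequalities:\\
dependence on dimension, and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nakamura and Tsuji (2024) and Courtade and Wang (2025) reduced a large family of Blaschke--Santal\'o and Talagrand-type inequalities to the case of Gaussian inputs. We ask which members of the family are true, and show that this question has no effective answer. Consider the Talagrand-type inequality for centered measures with a nonnegative cost $\sum w_{ij}|x_i-x_j|^2$, whose weights may have either sign. Its best constant on $\R^d$ can exceed its best constant on $\R$ by a factor $d^{1-o(1)}$, and never exceeds it by more than a factor $17d$. No algorithm decides, given $w$, whether the inequality holds in all dimensions, and none approximates the dimension-free constant within any fixed factor. Validity of the corresponding Blaschke--Santal\'o inequalities, for functions and for convex bodies, is undecidable as well. The proof encodes entangled two-prover games in Gaussian transport problems.
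\end{abstract}

\section{Introduction and Main Results}

Write $\gamma$ for the standard Gaussian measure on $\R^d$, $D(\cdot\|\gamma)$ for relative entropy, and $\mathcal{P}(\R^d)$ for the absolutely continuous probability measures with finite second moment. Call a real symmetric $k\times k$ matrix $w$ \emph{admissible} if its diagonal is zero, each of its rows sums to one, and $L_w:=I-w$ is positive semidefinite. The entries of $w$ may be negative. The last condition says that the cost $\sum_{i<j}w_{ij}|x_i-x_j|^2$ is nonnegative. We study the inequality
\begin{align}
\inf_{X_i\sim\mu_i}\ \EE\Big[\sum_{i<j}w_{ij}|X_i-X_j|^2\Big]\le 2\kappa\sum_{i=1}^k D(\mu_i\|\gamma), \label{eq:T}
\end{align}
where the infimum runs over all couplings.

\begin{definition}
Let $\kappa_d(w)$ be the least $\kappa$ for which \eqref{eq:T} holds for all centered $\mu_1,\dots,\mu_k\in\mathcal{P}(\R^d)$, and put $\kappa_\infty(w):=\sup_d\kappa_d(w)$.
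\end{definition}

One always has
$$
1\le\kappa_1(w)\le\kappa_2(w)\le\dots\le\kappa_\infty(w)\le\|L_w\|_{op}.
$$
For the first bound, let the variance of $\mu_1$ tend to infinity. For monotonicity, replace each $\mu_i$ by its product with a standard Gaussian. For the last bound, couple every $\mu_i$ optimally with one Gaussian vector and apply Talagrand's inequality \cite{Tal}. If the centering is dropped, translates of $\gamma$ show that $\|L_w\|_{op}$ is the best constant in every dimension.

The statement $\kappa_d(w)=1$ is a Blaschke--Santal\'o inequality (Corollary \ref{cor:equiv}). For $k=2$ it is Fathi's symmetrized Talagrand inequality \cite{F}. For $w_{ij}=1/(k-1)$ it is the inequality for Wasserstein barycenters which goes back to Kolesnikov and Werner \cite{KW}. In these cases the constant does not depend on the dimension. Our first result finds, up to logarithms, how badly this can fail.

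\begin{theorem}\label{thm:dimension}
Every admissible $w$ satisfies $\kappa_d(w)\le 17d\,\kappa_1(w)$. There is a universal $c>0$ such that, for each $d\ge2$, some admissible $w$ has
$$
\kappa_1(w)=1\qquad\text{and}\qquad \kappa_d(w)\ge \frac{c\,d}{\log^4 d}.
$$
\end{theorem}

One might still hope for a criterion that singles out the dimension-free inequalities, or for an estimate of $\kappa_\infty$ up to a universal factor. Our main result excludes both.

\begin{theorem}\label{thm:undecidable}
Fix an integer $R\ge2$. There is an algorithm which assigns to each Turing machine $\mathcal{M}$ a rational admissible matrix $w$ such that:
\begin{enumerate}[(i)]
\item if $\mathcal{M}$ does not halt, then $\kappa_d(w)=1$ for every $d$;
\item if $\mathcal{M}$ halts, then $\kappa_d(w)>R$ for some $d$.
\end{enumerate}
\end{theorem}

Both theorems come from one construction, which we now describe. A \emph{game} $G$ consists of finite sets of questions $\alpha\in\mathsf{X}$, $\beta\in\mathsf{Y}$ and answers $a\in\mathsf{A}$, $b\in\mathsf{B}$, a rational probability distribution $\pi(\alpha,\beta)$, and rational payoffs $\Gamma(\alpha,\beta,a,b)\in[0,1]$. We discard questions of probability zero, and write $\pi(\alpha)$, $\pi(\beta|\alpha)$, etc., for marginals and conditionals. If $\sum_b\Gamma(\alpha,\beta,a,b)\le1$ always, $G$ is a \emph{projection game}. A $d$-dimensional \emph{strategy} consists of real positive semidefinite $d\times d$ matrices $T\neq0$, $P_{\alpha a}$, $P'_{\beta b}$ with $\sum_aP_{\alpha a}=T=\sum_bP'_{\beta b}$ for all $\alpha,\beta$. Its value is
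$$
\frac{1}{\|T\|^2}\sum_{\alpha,\beta,a,b}\pi(\alpha,\beta)\,\Gamma(\alpha,\beta,a,b)\Tr(P_{\alpha a}P'_{\beta b}),
$$
where $\|\cdot\|$ always denotes the Hilbert--Schmidt norm. Let $\val_d(G)$ be the supremum of these values. Then $\val_1(G)$ is the classical value of $G$, and $\val^*(G):=\sup_d\val_d(G)$ is its entangled value (see Section \ref{sec:dimension}).

\begin{theorem}\label{thm:reduction}
From a projection game $G$ and a rational $\delta>0$ one can compute a rational admissible $w$ such that, for every $d$,
$$
\val_d(G)\le\delta\ \Longrightarrow\ \kappa_d(w)=1,\qquad\text{and}\qquad \kappa_d(w)\ge\frac{\val_d(G)^2}{16\,\delta}.
$$
\end{theorem}

The closest earlier works are those of Nakamura and Tsuji \cite{NT} and of Courtade and Wang \cite{CW}. They show, for even and for centered inputs respectively, that Gaussians determine the sharp constant for an arbitrary quadratic cost. Both then evaluate the constant for barycenter costs. Chen, Li, Xi and Xu \cite{CLXX} have since proved the full Kolesnikov--Werner conjecture, which concerns equal positive weights. For a general cost, the finite-dimensional Gaussian problem was left unsolved. In the parallel case of Brascamp--Lieb inequalities that problem has a complete theory: the constants are multiplicative under products \cite{BCCT} and can be approximated algorithmically \cite{GGOW}. Theorems \ref{thm:dimension} and \ref{thm:undecidable} show that no such theory exists here. We know of no earlier example showing that these constants can depend on the dimension. Undecidability is known for conditional information inequalities \cite{Li}, for quite different reasons.

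The proofs use the saturation theorem of \cite{CW} throughout. The lower bound in Theorem \ref{thm:dimension} also uses the Khot--Vishnoi game \cite{KV,BRSW}. Theorem \ref{thm:undecidable} uses the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{JNVWY}, and parallel repetition \cite{DSV}. These results are quoted, not reproved. What is new is Theorem \ref{thm:reduction}, the upper bound in Theorem \ref{thm:dimension}, and their consequences.

\begin{remark}
Gaussians with commuting covariances satisfy \eqref{eq:T} with $\kappa=\kappa_1(w)$, since they can be coupled one coordinate at a time. The gap between $\kappa_1$ and $\kappa_d$ is thus due entirely to noncommutativity, like the violation of a Bell inequality. Our examples need negative weights (Proposition \ref{prop:positive}), and the number $k$ of marginals is not bounded. We do not know whether undecidability persists for fixed $k$.
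\end{remark}

\section{Applications}

\subsection{Application to functions and convex bodies}

Let $p_K$ be the Minkowski functional of a convex body $K$, and let $B_2^d$ be the Euclidean unit ball.

\begin{corollary}\label{cor:equiv}
For admissible $w$, the following are equivalent.
\begin{enumerate}[(A)]
\item $\kappa_d(w)=1$.
\item If Borel functions $f_i$ on $\R^d$ are such that each $e^{-f_i}$ is integrable with barycenter $0$, and $\sum_if_i(x_i)\ge\sum_{i<j}w_{ij}\ip{x_i}{x_j}$ everywhere, then $\prod_i\int e^{-f_i}\le(2\pi)^{kd/2}$.
\item If convex bodies $K_i\subset\R^d$ have centroid $0$, and $\frac12\sum_ip_{K_i}(x_i)^2\ge\sum_{i<j}w_{ij}\ip{x_i}{x_j}$ everywhere, then $\prod_i\vol(K_i)\le\vol(B_2^d)^k$.
\end{enumerate}
Hence no algorithm decides, given $w$, whether (B) or (C) holds in all dimensions.
\end{corollary}

\begin{proof}
That (A) implies (B) is the second part of Theorem \ref{thm:CW} below. As in \cite{CW}, taking $f_i=\frac12p_{K_i}^2$ gives (C), since $\int e^{-p_K^2/2}=(2\pi)^{d/2}\vol(K)/\vol(B_2^d)$. For ellipsoids, with $p_{K_i}(x)^2=\ip{x}{A_ix}$, statement (C) is condition (iii) of Lemma \ref{lem:matrix} with $\kappa=1$. So (C) implies (A).
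\end{proof}

Balls give equality in (C) for every admissible $w$, so each of these inequalities is sharp if it is true. The failures are not marginal. In case (ii) of Theorem \ref{thm:undecidable}, the proof gives, for some $d$, ellipsoids satisfying the hypothesis of (C) with
\begin{align}
\prod_i\vol(K_i)\ge R^d\vol(B_2^d)^k. \label{eq:bigfailure}
\end{align}

\subsection{Application to complexity}

\begin{corollary}\label{cor:complexity}
Fix an integer $R\ge2$, and consider rational admissible matrices $w$.
\begin{enumerate}[(i)]
\item Given $w$ and $d$, it is decidable whether $\kappa_d(w)=1$. The set of $w$ with $\kappa_\infty(w)=1$ is $\Pi^0_1$-complete.
\item For every computable function $w\mapsto f(w)\in\mathbb{N}$, some $w$ has $\kappa_d(w)=1$ for all $d\le f(w)$, and yet $\kappa_\infty(w)>R$.
\item It is NP-hard to distinguish $\kappa_1(w)=1$ from $\kappa_1(w)>R$.
\end{enumerate}
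\end{corollary}

The proof is in Section \ref{sec:undecidable}. The next statement shows that the phenomenon appears already in the plane. Its proof, in Section \ref{sec:small}, is explicit and uses no games.

\begin{proposition}\label{prop:pentagon}
There is a rational admissible $w$ with $\kappa_1(w)=1<\kappa_2(w)$.
\end{proposition}

For contrast, we record an easy consequence of Gaussian saturation.

\begin{proposition}\label{prop:positive}
If $w$ is admissible and all $w_{ij}\ge0$, then $\kappa_\infty(w)=1$.
\end{proposition}

\section{Proof of Theorem \ref{thm:reduction}}

We first turn \eqref{eq:T} into a determinant inequality. We then show that weights, and constraints of the form $A\ge I$, may be added to that inequality without leaving the admissible class. These constraints are what allow us to encode the positivity of a strategy.

Throughout, $\chi(s):=s-1-\log s$, so that $2D(N(0,\tau)\|\gamma)=\Tr\chi(\tau)$. For a symmetric matrix $L$ and elements $x_i$ of a Euclidean space, such as $\R^d$ or the space of $d\times d$ matrices, put $L[x]:=\sum_{i,j}L_{ij}\ip{x_i}{x_j}$. In particular $L_w[x]=\sum_{i<j}w_{ij}|x_i-x_j|^2$.

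\subsection{Reduction to matrices}

\begin{theorem}[{\cite[Theorems 1 and 2]{CW}}]\label{thm:CW}
Let $Q$ be a symmetric matrix on $(\R^d)^k$, let $C\in\R$, and let $h$ denote Shannon entropy. Suppose that
$$
\sum_ih(\mu_i)\le\sup_{X_i\sim\mu_i}\EE\ip{X}{QX}+C
$$
for all centered Gaussian $\mu_i\in\mathcal{P}(\R^d)$. Then the same holds for all centered $\mu_i\in\mathcal{P}(\R^d)$. Moreover, $\prod_i\int e^{-f_i}\le e^C$ whenever each $e^{-f_i}$ is integrable with barycenter $0$ and $\sum_if_i(x_i)\ge\ip{x}{Qx}$ everywhere.
\end{theorem}

\begin{definition}
A \emph{datum} $(\mathbf{c},L)$ consists of weights $c_i>0$ and a positive semidefinite matrix $L$ with $L\one=0$. A tuple $A=(A_i)$ of positive definite $d\times d$ matrices is \emph{feasible} for it if
\begin{align}
\sum_ic_i\ip{x_i}{(A_i-I)x_i}+L[x]\ge0\qquad\text{for all }x_i\in\R^d. \label{eq:feasible}
\end{align}
Put $\Phi(A):=\sum_ic_i\log\det A_i$. The datum is \emph{valid} in dimension $d$ if $\Phi(A)\ge0$ for every feasible $A$.
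\end{definition}

\begin{lemma}\label{lem:matrix}
For admissible $w$ and $\kappa\ge1$, the following are equivalent: (i) $\kappa_d(w)\le\kappa$; (ii) inequality \eqref{eq:T} holds for centered Gaussians on $\R^d$; (iii) the datum $(\one,L_w/\kappa)$ is valid in dimension $d$.
\end{lemma}

\begin{proof}
Put $L=L_w/\kappa$. Inequality \eqref{eq:T} has the form in Theorem \ref{thm:CW}, with $Q=\frac12(I-L)\otimes I$ and $C=\frac{kd}{2}\log(2\pi)$. So (i) and (ii) are equivalent.

For Gaussian marginals, minimizing the cost over couplings is a semidefinite program in the joint covariance, and the independent coupling is strictly feasible. By duality,
\begin{align}
\inf_{X_i\sim N(0,\tau_i)}\EE L[X]=\sup\Big\{-\sum_i\Tr(Y_i\tau_i)\ :\ \textstyle\bigoplus_iY_i+L\otimes I\ge0\Big\}. \label{eq:sdp}
\end{align}
Since $L_{ii}\le1$, the constraint forces $I+Y_i\ge0$. So we may restrict the supremum to $Y_i=A_i-I$ with $A$ feasible. Finally,
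$$
\Tr\big((I-A_i)\tau_i\big)\le\Tr\chi(\tau_i)-\log\det A_i,
$$
with equality when $\tau_i=A_i^{-1}$. The inequality shows that (iii) implies (ii), and the equality case gives the converse.
\end{proof}

\subsection{Removing weights and constraints}

In this subsection and the next, the index set is $\{0\}\cup V$. A datum is \emph{$V$-valid} in dimension $d$ if $\Phi(A)\ge0$ for every feasible $A$ which also satisfies $A_v\ge I$ for all $v\in V$.

\begin{proposition}\label{prop:normal}
From a rational datum $(\mathbf{c},L)$ with $L_{00}\le c_0$ one can compute a rational admissible $w$ and a positive integer $n$, as large as desired, with the following properties for every $d$.
\begin{enumerate}[(i)]
\item If $(\mathbf{c},L)$ is $V$-valid in dimension $d$, then $\kappa_d(w)=1$.
\item Let $\kappa\ge1$. Suppose $A$ is feasible for $(\mathbf{c},L/\kappa)$, with $A_v\ge I$ for $v\in V$ and $A_0\ge(1-1/\kappa)I$. Then $(\one,L_w/\kappa)$ has a feasible tuple on which $\Phi$ equals $n\Phi(A)$.
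\end{enumerate}
\end{proposition}

The proof needs two determinant inequalities. We write $B_+$ for the positive part of a symmetric matrix $B$.

\begin{lemma}\label{lem:pair}
Let $A_1,A_2>0$ and $B\ge-2I$. Suppose that, with $m=(x_1+x_2)/2$,
$$
\ip{x_1}{(A_1-I)x_1}+\ip{x_2}{(A_2-I)x_2}\ge2\ip{m}{Bm}\qquad\text{for all }x_1,x_2.
$$
Then $\det A_1\det A_2\ge\det(I+B_+)^2$.
\end{lemma}

\begin{proof}
Put $F=I+B/2\ge0$. Let $U$ be a symmetric orthogonal matrix which commutes with $B$ and satisfies $-BU=|B|$. Substituting $Ux_2$ for $x_2$ in the hypothesis gives
$$
\begin{pmatrix}A_1-F&|B|/2\\ |B|/2&UA_2U-F\end{pmatrix}\ge0.
$$
Add the positive semidefinite matrix whose four blocks all equal $F$. Since $F+|B|/2=I+B_+$, we get
$$
\begin{pmatrix}A_1&I+B_+\\ I+B_+&UA_2U\end{pmatrix}\ge0.
$$
Hence $I+B_+=A_1^{1/2}K(UA_2U)^{1/2}$ for a contraction $K$. Take determinants.
\end{proof}

\begin{lemma}\label{lem:kyfan}
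Let $g(Z)=\log\det(I-Z)-\log\det Z$. If $N\ge2$, $Z_1,\dots,Z_N>0$ and $\sum_rZ_r\le I$, then $\sum_rg(Z_r)\ge Ng(\frac1N\sum_rZ_r)$.
\end{lemma}

\begin{proof}
Write two of the matrices as $M\pm\Delta$, so that $M\le I/2$. Then
$$
g(M+\Delta)+g(M-\Delta)-2g(M)=\log\det(I-K'^2)-\log\det(I-K^2),
$$
where $K=M^{-1/2}\Delta M^{-1/2}$, $K'=JKJ$ and $J=M^{1/2}(I-M)^{-1/2}$. As $J$ is a contraction, the singular values of $K'$ are at most those of $K$. So replacing the two matrices by their mean does not increase $\sum_rg(Z_r)$, and it preserves $\sum_rZ_r$. Apply this repeatedly to the two matrices farthest apart. Each step reduces the variance of the family by a fixed factor, so all $Z_r$ converge to their mean.
\end{proof}

We also use two standard facts about the harmonic mean $H=(\frac1N\sum_rH_r^{-1})^{-1}$ of positive definite matrices. First, $\log\det H\le\frac1N\sum_r\log\det H_r$. Second, the vectors $m_r=H_r^{-1}Hx$ have mean $x$ and satisfy $\frac1N\sum_r\ip{m_r}{H_rm_r}=\ip{x}{Hx}$.

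\begin{proof}[Proof of Proposition \ref{prop:normal}]
\emph{Step 1: removing the constraints.} Choose a positive integer $N\ge\max_{v\in V}L_{vv}/(2c_v)$. Keep the index $0$, and replace each $v\in V$ by $2N$ copies $(v,r,\pm)$, $1\le r\le N$, of weight $c_v/(2N)$. Put $L'[x]=L[\bar x]$, where $\bar x_0=x_0$ and $\bar x_v$ is the average over the copies of $v$. The new datum $(\mathbf{c}',L')$ has $L'_{ii}\le c_i'$ for all $i$. We claim that it is valid if $(\mathbf{c},L)$ is $V$-valid.

Let $A'$ be feasible for $(\mathbf{c}',L')$. Fix $(v,r)$, and use \eqref{eq:feasible} with all variables zero except $x_\pm:=x_{v,r,\pm}$. With $m=(x_++x_-)/2$, this gives
$$
\frac12\sum_\pm\ip{x_\pm}{(A'_{v,r,\pm}-I)x_\pm}\ge-\frac{L_{vv}}{Nc_v}|m|^2\ge-2|m|^2.
$$
The infimum of the left side for given $m$ is therefore attained, and is a quadratic form $\ip{m}{B_{v,r}m}$ with $B_{v,r}\ge-2I$. Put $H_{v,r}=I+(B_{v,r})_+$. Let $A_v\ge I$ be the harmonic mean of $H_{v,1},\dots,H_{v,N}$, and let $A_0=A_0'$. By Lemma \ref{lem:pair}, $\Phi(A)\le\Phi(A')$.

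It remains to check that $A$ is feasible for $(\mathbf{c},L)$. Given $x_v$, take $m_{v,r}=H_{v,r}^{-1}A_vx_v$, and let $x_{v,r,\pm}$ attain the infimum above. These vectors average to $x_v$. Their contribution to \eqref{eq:feasible} is at most
$$
\frac{c_v}{N}\sum_r\ip{m_{v,r}}{(H_{v,r}-I)m_{v,r}}\le c_v\ip{x_v}{(A_v-I)x_v},
$$
because $\frac1N\sum_r|m_{v,r}|^2\ge|x_v|^2$. So $A$ is feasible, and the claim follows.

\emph{Step 2: removing the weights.} Choose $n$ so that all $N_i:=nc_i'$ are integers, at least $2$. Put
$$
\eta_i=\frac{N_i-nL'_{ii}}{N_i(N_i-1)}\ge0.
$$
Replace each index $i$ by $N_i$ copies of weight one, with average $\bar x_i$, and define
$$
L''[x]=nL'[\bar x]+\sum_i(1+\eta_i)\sum_r|x_{i,r}-\bar x_i|^2.
$$
Then $L''\ge0$ and $L''\one=0$. Its diagonal entries are $nL'_{ii}/N_i^2+(1+\eta_i)(N_i-1)/N_i=1$. So $w:=I-L''$ is admissible. We claim that $(\one,L'')$ is valid if $(\mathbf{c}',L')$ is valid.

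Feasibility of $A''$ for $(\one,L'')$ means that
$$
\sum_{i,r}\ip{x_{i,r}}{(A''_{i,r}+\eta_iI)x_{i,r}}-\sum_iN_i(1+\eta_i)|\bar x_i|^2+nL'[\bar x]\ge0.
$$
Define $A_i'>0$ by letting $A_i'+\eta_iI$ be the harmonic mean of the matrices $A''_{i,r}+\eta_iI$. The second fact about harmonic means shows that $A'$ is feasible for $(\mathbf{c}',L')$. In particular, $A_i'\ge(1-nL'_{ii}/N_i)I=(N_i-1)\eta_iI$. It now suffices to prove
\begin{align}
\sum_r\log\det A''_{i,r}\ge N_i\log\det A_i'. \label{eq:copies}
\end{align}
If $\eta_i=0$, this is the first fact about harmonic means. Otherwise put $Z_r=\eta_i(A''_{i,r}+\eta_iI)^{-1}$. The mean of these matrices is $\eta_i(A_i'+\eta_iI)^{-1}\le I/N_i$, and $\log\det A''_{i,r}=d\log\eta_i+g(Z_r)$. So \eqref{eq:copies} is Lemma \ref{lem:kyfan}. Together with Step 1 and Lemma \ref{lem:matrix}, this proves (i).

For (ii), assign $A_i$ to all copies of $i$, in both steps. This multiplies $\Phi$ by $n$. In \eqref{eq:feasible}, split each vector into the average over its copies and the deviation from that average. The averages contribute a nonnegative amount, since $A$ is feasible. The deviations $y$ contribute positive multiples of $\ip{y}{(A_v-I)y}$ in Step 1, and of $\ip{y}{(A_i-I)y}+(1+\eta_i)|y|^2/\kappa$ in Step 2. Both are nonnegative by hypothesis.
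\end{proof}

\subsection{Two tests}

The first lemma proves validity, and the second disproves it.

\begin{lemma}\label{lem:upper}
Suppose that for all symmetric $d\times d$ matrices $\xi_0$ and $0\le\xi_v\le I$ $(v\in V)$, there are contractions $U_v$ such that $S_0=I-\xi_0$ and $S_v=(I-\xi_v)U_v$ satisfy
$$
L[S]\le c_0\|\xi_0\|^2+2\sum_{v\in V}c_v\|\xi_v\|^2.
$$
Then $(\mathbf{c},L)$ is $V$-valid in dimension $d$.
\end{lemma}

\begin{proof}
Let $A$ be feasible with $A_v\ge I$, and write $\sigma_i=A_i^{-1/2}=I-\xi_i$. Apply \eqref{eq:feasible} to corresponding columns of the matrices $S_i$, and sum over the columns. For $v\in V$ we have $I-\sigma_v^2\ge0$, so $\Tr S_v^{\mathsf T}(A_v-I)S_v\le\Tr(I-\sigma_v^2)$. For the index $0$ there is equality. Thus $\sum_ic_i\Tr(I-\sigma_i^2)+L[S]\ge0$. Now
$$
\log\det A_i=\Tr(I-\sigma_i^2)+\|\xi_i\|^2+2\Tr\chi(\sigma_i).
$$
Since $\chi\ge0$, and $2\chi(s)\ge(1-s)^2$ for $s\le1$, we obtain
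$$
\Phi(A)\ge c_0\|\xi_0\|^2+2\sum_vc_v\|\xi_v\|^2-L[S]\ge0. \qedhere
$$
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\phi_v$ $(v\in V)$ and $Z\ne0$ be positive semidefinite $d\times d$ matrices such that
\begin{align}
\Big(\sum_{v\in V}\ip{\phi_vz}{x_0-x_v}\Big)^2\le L[x]\,\ip{z}{Zz}\qquad\text{for all }z,x_i\in\R^d. \label{eq:CS}
\end{align}
For $t>0$ and $\kappa\ge1$, put
$$
A_v=I+\frac{t}{c_v}\phi_v,\qquad A_0=I+\frac1{c_0}\Big(\kappa t^2Z-t\sum_v\phi_v\Big).
$$
If $A_0>0$, then $A$ is feasible for $(\mathbf{c},L/\kappa)$, and
\begin{align}
\Phi(A)\le\kappa t^2\Tr Z-\sum_vc_v\Tr\chi(A_v). \label{eq:value}
\end{align}
Consequently, the matrix $w$ of Proposition \ref{prop:normal} satisfies
\begin{align}
\kappa_d(w)\ge\frac1{2\Tr Z}\sum_v\frac{\|\phi_v\|^2}{c_v}. \label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
By convexity, and then by \eqref{eq:CS} with $z=x_0$,
\begin{align*}
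t\sum_v\ip{x_v}{\phi_vx_v}&\ge t\sum_v\ip{x_0}{\phi_vx_0}-2t\sum_v\ip{\phi_vx_0}{x_0-x_v}\\
&\ge t\sum_v\ip{x_0}{\phi_vx_0}-\kappa t^2\ip{x_0}{Zx_0}-L[x]/\kappa.
\end{align*}
This is feasibility. The bound $\log\det A_0\le\Tr(A_0-I)$ gives \eqref{eq:value}. As $t\to0$, the right side of \eqref{eq:value} is
$$
t^2\Big(\kappa\Tr Z-\frac12\sum_v\frac{\|\phi_v\|^2}{c_v}\Big)+O(t^3),
$$
and $A_0\to I$. So if $\kappa\ge1$ is less than the right side of \eqref{eq:lower}, Proposition \ref{prop:normal}(ii) and Lemma \ref{lem:matrix} give $\kappa_d(w)>\kappa$.
\end{proof}

\subsection{The cost attached to a game}\label{sec:cost}

Fix a projection game $G$. For families $P=(P_{\alpha a})$ and $\xi=(\xi_{\beta b})$, define
$$
\ell_{\beta b}(P)=\sum_{\alpha,a}\pi(\alpha|\beta)\,\Gamma(\alpha,\beta,a,b)\,P_{\alpha a},\qquad
\Xi_{\alpha a}(\xi)=\sum_{\beta,b}\pi(\beta|\alpha)\,\Gamma(\alpha,\beta,a,b)\,\xi_{\beta b}.
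$$
Let $\ip{\xi}{\xi'}_\pi=\sum_{\beta,b}\pi(\beta)\ip{\xi_{\beta b}}{\xi'_{\beta b}}$, with norm $\|\cdot\|_\pi$. The two maps are adjoint:
\begin{align}
\ip{\ell(P)}{\xi}_\pi=\sum_{\alpha,a}\pi(\alpha)\ip{P_{\alpha a}}{\Xi_{\alpha a}(\xi)}. \label{eq:adjoint}
\end{align}
A strategy has value $\ip{\ell(P)}{P'}_\pi/\|T\|^2$. Traces of products of positive semidefinite matrices are nonnegative, so $\sum_a\|P_{\alpha a}\|^2\le\|T\|^2$, and likewise $\|P'\|_\pi\le\|T\|$. Also $\sum_b\ell_{\beta b}(P)\le T$ by the projection property, so $\ell(P)$ can be enlarged to a choice of $P'$. Hence every $d$-dimensional strategy of value $\omega$ satisfies
\begin{align}
\omega^2\|T\|^2\le\|\ell(P)\|_\pi^2\le\val_d(G)\,\|T\|^2. \label{eq:collision}
\end{align}
This way of measuring a projection game by a norm is taken from \cite{DS,DSV}.

\begin{lemma}\label{lem:dual}
Suppose $\val_d(G)\le\delta$, and let $0\le\xi_{\beta b}\le I$. Then there are symmetric matrices $W_\alpha$ with
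$$
0\le\Xi_{\alpha a}(\xi)\le W_\alpha\le2I\quad\text{for all }\alpha,a,\qquad\text{and}\qquad\Big\|\sum_\alpha\pi(\alpha)W_\alpha\Big\|^2\le4\delta\|\xi\|_\pi^2.
$$
\end{lemma}

\begin{proof}
Write $\Xi_{\alpha a}=\Xi_{\alpha a}(\xi)$. The projection property gives $0\le\Xi_{\alpha a}\le I$. Minimize the norm of $T:=\sum_\alpha\pi(\alpha)\widetilde W_\alpha$ subject to $\widetilde W_\alpha\ge\Xi_{\alpha a}$ for all $\alpha,a$. This convex program is strictly feasible and has compact sublevel sets. At a minimizer there are therefore Lagrange multipliers $P_{\alpha a}\ge0$ with
$$
\sum_aP_{\alpha a}=T\qquad\text{and}\qquad\Tr P_{\alpha a}(\widetilde W_\alpha-\Xi_{\alpha a})=0.
$$
By \eqref{eq:adjoint} and \eqref{eq:collision},
$$
\|T\|^2=\sum_{\alpha,a}\pi(\alpha)\Tr(P_{\alpha a}\widetilde W_\alpha)=\ip{\ell(P)}{\xi}_\pi\le\sqrt\delta\,\|T\|\,\|\xi\|_\pi.
$$
Now put $W_\alpha=f(\widetilde W_\alpha)$, where $f(s)=2s/(1+s)$. This function is operator monotone on $[0,\infty)$, and $f(s)\ge s$ on $[0,1]$. So $W_\alpha\ge f(\Xi_{\alpha a})\ge\Xi_{\alpha a}$. Since $f(s)\le\min(2,2s)$, we also have $W_\alpha\le2I$ and $0\le\sum_\alpha\pi(\alpha)W_\alpha\le2T$.
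\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Let $V$ be the disjoint union of $\mathsf{X}\times\mathsf{A}$ and $\mathsf{Y}\times\mathsf{B}$. Writing $u_v=x_0-x_v$, define
\begin{align}
L[x]=\frac1{4\delta}\min_{(y_\alpha)}\Big\{\Big|\sum_\alpha\pi(\alpha)y_\alpha\Big|^2+\sum_{\alpha,a}\pi(\alpha)\big|y_\alpha-\Xi_{\alpha a}(u)-u_{\alpha a}\big|^2\Big\}. \label{eq:cost}
\end{align}
Here $L$ is a Schur complement. So it is a rational positive semidefinite matrix, the same for every Euclidean space in which the $x_i$ lie, and $L\one=0$. Let $\Lambda=\lceil2\Tr L\rceil+4$, and take the weights
$$
c_{\beta b}=\pi(\beta),\qquad c_{\alpha a}=c_0=\Lambda.
$$
Let $w$ be the matrix supplied by Proposition \ref{prop:normal}.

Suppose first that $\val_d(G)\le\delta$. We verify the hypothesis of Lemma \ref{lem:upper}. Given the matrices $\xi_i$, apply Lemma \ref{lem:dual} to $(\xi_{\beta b})$, and put
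$$
U_{\beta b}=I,\qquad U_{\alpha a}=I-\big(W_\alpha-\Xi_{\alpha a}(\xi)\big).
$$
These are contractions. We compare $S$ with the tuple $S^*$ given by $S_0^*=I$, $S^*_{\beta b}=I-\xi_{\beta b}$ and $S^*_{\alpha a}=U_{\alpha a}$. For $S^*$, the choice $y_\alpha=W_\alpha$ makes the second sum in \eqref{eq:cost} vanish, so $L[S^*]\le\|\xi\|_\pi^2$. The nonzero entries of $S-S^*$ are $-\xi_0$ and $-\xi_{\alpha a}U_{\alpha a}$. Therefore
$$
L[S]\le2L[S^*]+2L[S-S^*]\le2\|\xi\|_\pi^2+\Lambda\Big(\|\xi_0\|^2+\sum_{\alpha,a}\|\xi_{\alpha a}\|^2\Big).
$$
Lemma \ref{lem:upper} and Proposition \ref{prop:normal}(i) now give $\kappa_d(w)=1$.

For the lower bound, take a $d$-dimensional strategy of value $\omega$, and put
\begin{align}
\phi_{\beta b}=\pi(\beta)\ell_{\beta b}(P),\qquad\phi_{\alpha a}=\pi(\alpha)P_{\alpha a},\qquad Z=4\delta\Big(T^2+\sum_{\alpha,a}\pi(\alpha)P_{\alpha a}^2\Big). \label{eq:witness}
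\end{align}
By \eqref{eq:adjoint} and $\sum_aP_{\alpha a}=T$, for every choice of $(y_\alpha)$,
$$
\sum_v\ip{\phi_vz}{u_v}=\Big\langle Tz,\sum_\alpha\pi(\alpha)y_\alpha\Big\rangle-\sum_{\alpha,a}\pi(\alpha)\big\langle P_{\alpha a}z,\ y_\alpha-\Xi_{\alpha a}(u)-u_{\alpha a}\big\rangle.
$$
Applying Cauchy--Schwarz and minimizing over $(y_\alpha)$ gives \eqref{eq:CS}. We have $\Tr Z\le8\delta\|T\|^2$, while
$$
\sum_v\|\phi_v\|^2/c_v\ge\|\ell(P)\|_\pi^2\ge\omega^2\|T\|^2
$$
by \eqref{eq:collision}. So \eqref{eq:lower} yields $\kappa_d(w)\ge\omega^2/(16\delta)$.
\end{proof}

\section{Proof of Theorem \ref{thm:dimension}}\label{sec:dimension}

We first match our strategies with the usual entangled ones, as in \cite{SV}. A shared state has a Schmidt form $\psi=\sum_jt_je_j\otimes e_j$. With $T=\operatorname{diag}(t_j)$, measurement operators $E$ and $F$ satisfy
$$
\ip{\psi}{(E\otimes F)\psi}=\Tr(PP'),\qquad P=T^{1/2}ET^{1/2},\quad P'=T^{1/2}F^{\mathsf T}T^{1/2}.
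$$
This substitution can be reversed on the range of $T$. Complex matrices can be replaced by real ones of twice the size without changing the value.

\begin{proof}[Proof of the lower bound]
For $m$ a large power of two, Buhrman, Regev, Scarpa and de Wolf \cite{BRSW} show that the Khot--Vishnoi game with $m$ answers and noise rate $\frac12-1/\log_2m$ has classical value $O(1/m)$. They also give a strategy of value $\Omega(1/\log^2m)$ which uses an $m$-dimensional maximally entangled state. Once the referee's random choices are fixed, each answer $a$ is accepted together with exactly one $b$. So this is a projection game in our sense. Apply Theorem \ref{thm:reduction} with a rational $\delta=O(1/m)$ which bounds the classical value. We get $\kappa_1(w)=1$ and $\kappa_{2m}(w)=\Omega(m/\log^4m)$. Monotonicity in $d$, and the bound $\kappa_d\ge1$ for small $d$, complete the proof.
\end{proof}

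For the upper bound we write each covariance matrix as an average of rank-one matrices.

\begin{lemma}\label{lem:average}
Let $\zeta\sim\gamma$. For every positive definite $\tau$ there is a function $t:\R^d\to(0,\infty)$ with
$$
\EE\big[t(\zeta)\,\zeta\zeta^{\mathsf T}\big]=\tau\qquad\text{and}\qquad\EE\big[|\zeta|^2\chi(t(\zeta))\big]\le17d\,\Tr\chi(\tau).
$$
\end{lemma}

\begin{proof}
Put $\Delta=\Tr\chi(\tau)$, and let $\theta$ be the least eigenvalue of $\tau$. Whenever the first identity holds,
$$
\mathcal{E}:=\EE\big[|\zeta|^2\chi(t(\zeta))\big]=\Tr\tau-d-\EE\big[|\zeta|^2\log t(\zeta)\big].
$$
If $\theta\ge\frac12$, let $t$ be the density of $N(0,\tau)$ with respect to $\gamma$. Using $\EE[|\zeta|^2\ip{\zeta}{B\zeta}]=(d+2)\Tr B$, we find
$$
\mathcal{E}=\Delta+\frac{d+2}{2}\Tr\chi(\tau^{-1}).
$$
For $s\ge\frac12$ we have $\chi(1/s)=\int_1^s\frac{r-1}{r^2}\,dr\le2\chi(s)$. So $\mathcal{E}\le(d+3)\Delta$.

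If $\theta<\frac12$, let $t$ be $\theta/2$ plus the density of $N(0,\tau-\frac\theta2I)$ with respect to $\gamma$. Since $s-1\le2\chi(s)+1$ and $\log(1/\theta)\le\Delta+1$,
$$
\mathcal{E}\le\Tr\tau-d+d\log(2/\theta)\le3d\Delta+(2+\log2)d.
$$
In this case $\Delta\ge\chi(\frac12)>0.193$, so the last term is at most $14d\Delta$.
\end{proof}

\begin{proof}[Proof of the upper bound]
By Lemma \ref{lem:matrix}, it is enough to treat $\mu_i=N(0,\tau_i)$. Let $t_i$ be the function which Lemma \ref{lem:average} assigns to $\tau_i$, and suppose $\bigoplus_iY_i+L_w\otimes I\ge0$. For each $\zeta\ne0$, the numbers $y_i=\ip{\zeta}{Y_i\zeta}/|\zeta|^2$ satisfy the same constraint in dimension one. By \eqref{eq:sdp} and the definition of $\kappa_1$,
$$
-\sum_it_i(\zeta)\,y_i\le\kappa_1(w)\sum_i\chi(t_i(\zeta)).
$$
Multiply by $|\zeta|^2$ and take expectations to get
$$
-\sum_i\Tr(Y_i\tau_i)\le17d\,\kappa_1(w)\sum_i\Tr\chi(\tau_i).
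$$
By \eqref{eq:sdp}, the supremum of the left side over $Y$ is the left side of \eqref{eq:T}.
\end{proof}

\section{Proof of Theorem \ref{thm:undecidable}}\label{sec:undecidable}

We quote two results on games with payoffs in $\{0,1\}$.

\begin{theorem}[\cite{JNVWY}]\label{thm:MIP}
There is an algorithm which assigns to each Turing machine $\mathcal{M}$ a game $G$, in which both players have the same question set and the same answer set, with the following properties. If $\mathcal{M}$ does not halt, then $\val^*(G)\le\frac12$. If $\mathcal{M}$ halts, there are orthogonal projections $E_{\alpha a}$ on some $\mathbb{C}^d$, with $\sum_aE_{\alpha a}=I$, such that whenever $\pi(\alpha,\beta)>0$ the projections $E_{\alpha a}$ and $E_{\beta b}$ commute, and their product is zero if $\Gamma(\alpha,\beta,a,b)=0$.
\end{theorem}

These projections are the projective, consistent and commuting strategy of value one constructed in \cite{JNVWY}, restricted to an eigenspace of the reduced state (see also \cite{PSSTW}).

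\begin{theorem}[\cite{DSV}]\label{thm:DSV}
There are universal constants $c_1,c_2>0$ such that the $r$-fold parallel repetition of a projection game $G$ satisfies
$$
\val^*(G^{\otimes r})\le\big(1-c_1(1-\val^*(G))^{c_2}\big)^{r/2}.
$$
\end{theorem}

The next lemma combines them through the standard oracularization. A closely related statement appears in work of Mousavi and Spirig \cite{MS}. We prove the form we need.

\begin{lemma}\label{lem:label}
From $\mathcal{M}$ and a rational $\delta>0$ one can compute a projection game $G_\delta$ with the following properties. If $\mathcal{M}$ does not halt, then $\val^*(G_\delta)\le\delta$. If $\mathcal{M}$ halts, then $G_\delta$ has a strategy of value one with $T=I$.
\end{lemma}

\begin{proof}
Let $G$ be as in Theorem \ref{thm:MIP}, with $m$ answers. In a new game $G'$, the first player receives $(\alpha,\beta)\sim\pi$ and answers with a pair $(a,b)$. The second player receives either $(1,\alpha)$ or $(2,\beta)$, each with probability $\frac12$. They win if $\Gamma(\alpha,\beta,a,b)=1$ and the second player's answer equals $a$ or $b$, respectively. This is a projection game. If $\mathcal{M}$ halts, the products $E_{\alpha a}E_{\beta b}$ for the first player, and the projections themselves for the second, have value one with $T=I$.

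Suppose $\mathcal{M}$ does not halt. Take a strategy for $G'$ with $\|T\|=1$ and value $1-\epsilon$. Fix $(\alpha,\beta)$ and drop it from the notation. Let $P_{ab}$ be the first player's matrices, and let $F_a$ and $F'_b$ be the second player's matrices for $(1,\alpha)$ and $(2,\beta)$. Put
$$
H_a=\sum_b\Gamma(a,b)P_{ab},\quad H'_b=\sum_a\Gamma(a,b)P_{ab},\quad\epsilon_1=1-\sum_a\Tr(H_aF_a),\quad\epsilon_2=1-\sum_b\Tr(H'_bF'_b).
$$
Then $\epsilon_1,\epsilon_2\ge0$, and $\epsilon_1+\epsilon_2$ has mean $2\epsilon$ under $\pi$. Expanding the square gives $\sum_b\|H'_b-F'_b\|^2\le2\epsilon_2$. For each $a$ we also have $\sum_{b:\Gamma(a,b)=0}H'_b\le T-H_a$. Hence
$$
\sum_{\Gamma(a,b)=0}\Tr(F_aF'_b)\le\sum_a\Tr F_a(T-H_a)+\sum_b\|F'_b-H'_b\|\le\epsilon_1+\sqrt{2m\epsilon_2}.
$$
The mean of the left side is the probability that the strategy $(F,F')$ loses $G$, which is at least $\frac12$. So $\frac12\le2\epsilon+2\sqrt{m\epsilon}$, and therefore $\val^*(G')\le1-1/(64m)$.

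Let $G_\delta$ be a parallel repetition of $G'$, with the number of rounds determined by Theorem \ref{thm:DSV}. Tensor powers preserve strategies of value one with $T=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undecidable} and of \eqref{eq:bigfailure}]
Take $\delta=1/(32R)$ and apply Theorem \ref{thm:reduction} to $G_\delta$, choosing $n\ge16R$ in Proposition \ref{prop:normal}. If $\mathcal{M}$ does not halt, then $\val_d(G_\delta)\le\delta$ for all $d$, so $\kappa_\infty(w)=1$. If $\mathcal{M}$ halts, then $\val_d(G_\delta)=1$ for some $d$, so $\kappa_d(w)\ge2R$.

In the second case, use Lemma \ref{lem:lower} with $t=\kappa=1$ and the matrices \eqref{eq:witness}, for a strategy of value one with $T=I$. Here $\sum_v\phi_v\le2I$ and $\Lambda\ge4$, so $A_0>0$. Also $0\le\ell_{\beta b}(P)\le I$ and $\|\ell(P)\|_\pi^2\ge d$. Since $\chi(1+s)\ge s^2/4$ on $[0,1]$, the bound \eqref{eq:value} gives
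$$
\Phi(A)\le8\delta d-d/4\le-d/8.
$$
By Proposition \ref{prop:normal}(ii), the datum $(\one,L_w)$ has a feasible tuple $A''$ with $\Phi(A'')\le-2Rd$. The ellipsoids $K_i=\{x:\ip{x}{A_i''x}\le1\}$ satisfy the hypothesis of Corollary \ref{cor:equiv}(C). Their volume product is at least $e^{Rd}\vol(B_2^d)^k$, which gives \eqref{eq:bigfailure}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complexity}]
(i) For given $d$, validity of $(\one,L_w)$ says that $\prod_i\det A_i\ge1$ on a semialgebraic set. This is decidable by Tarski's theorem \cite{Tarski}. So the set of $w$ with $\kappa_\infty(w)=1$ is in $\Pi^0_1$, and it is complete by Theorem \ref{thm:undecidable}.

(ii) Suppose not. Then the matrix $w$ attached to $\mathcal{M}$ would satisfy $\kappa_{f(w)}(w)=1$ exactly when $\mathcal{M}$ does not halt. By (i), this would decide the halting problem.

(iii) Fix $\delta=1/(32R)$. It is NP-hard to distinguish $\val_1(G)=1$ from $\val_1(G)\le\delta$, for projection games with answer sets of bounded size and with $\pi$ uniform on the edges of a biregular graph \cite{ALMSS,Raz}. Taking $y=0$ in \eqref{eq:cost} gives $L_{ii}\le|\mathsf{A}|/\delta$. So $\Lambda$ and $N$ are polynomially bounded, and we may take $n=4N|\mathsf{Y}|$. The matrix $w$ is then of polynomial size and is computed in polynomial time. Apply Theorem \ref{thm:reduction} with $d=1$.
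\end{proof}

\section{Proofs of Propositions \ref{prop:pentagon} and \ref{prop:positive}}\label{sec:small}

\begin{proof}[Proof of Proposition \ref{prop:pentagon}]
Let $C$ be the Horn matrix, that is, the $5\times5$ circulant with first row $(1,-1,1,1,-1)$. It is copositive \cite{HN}: $C[\xi]\ge0$ for $\xi\in[0,\infty)^5$. The idea, known from the study of completely positive semidefinite matrices (see \cite{LP}), is that five rank-one projections in the plane violate the matrix analogue of this inequality.

Put $M=\frac{799}{400}I-\frac1{20}C$. Its eigenvalues at the frequencies $0$, $\pm1$ and $\pm2$ are
$$
m_0=\frac{779}{400},\qquad m_1=\frac{799}{400}+\frac{\sqrt5-1}{20},\qquad m_2=\frac{799}{400}-\frac{\sqrt5+1}{20}.
$$
All three are positive. Let $V=\mathbb{Z}/5\mathbb{Z}$ and $L[x]=M[(x_0-x_v)_{v\in V}]$, where $0$ denotes an additional index outside $V$. Take $c_v=1$ and $c_0=10^4$, and let $w$ be given by Proposition \ref{prop:normal}.

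In dimension one, use Lemma \ref{lem:upper} with $U_v=1$. For $\xi\in[0,1]^V$, copositivity gives
$$
L[S]=M[\xi-\xi_0\one]\le\Big(2-\frac1{400}\Big)|\xi|^2+4\sqrt5\,|\xi_0|\,|\xi|+10\,\xi_0^2\le2|\xi|^2+8010\,\xi_0^2.
$$
So $\kappa_1(w)=1$.

In dimension two, let $\phi_v$ be the orthogonal projection onto the line at angle $\pi v/5$, and put $Z=\sum_{v,v'}(M^{-1})_{vv'}\phi_v\phi_{v'}$. Then \eqref{eq:CS} is the Cauchy--Schwarz inequality for $M$. We have $\sum_v\|\phi_v\|^2=5$. Half of this mass is at frequency $0$, and half is at frequencies $\pm1$. Thus $\Tr Z=\frac52(1/m_0+1/m_1)$. Since $1/m_0+1/m_1<0.9992$, the bound \eqref{eq:lower} gives $\kappa_2(w)>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:positive}]
Let $A$ be feasible for $(\one,L_w)$, and put $\sigma_i=A_i^{-1/2}$. Apply \eqref{eq:feasible} to the columns of the $\sigma_i$. The product $\sigma_i\sigma_j$ has positive eigenvalues, so
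$$
kd\ge\sum_{i\ne j}w_{ij}\Tr(\sigma_i\sigma_j)\ge\sum_{i\ne j}w_{ij}\big(d+\log\det\sigma_i+\log\det\sigma_j\big)=kd-\Phi(A).
$$
Hence $\Phi(A)\ge0$, and Lemma \ref{lem:matrix} applies.
\end{proof}

\end{document}
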